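\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\W}{{\mathfrak W}}
\newcommand{\M}{{\mathfrak M}_{\mathrm d}}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\aV}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title[Polar sets, resolvability and minors]{Polar sets, resolvable graphs and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

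\begin{abstract}
We prove that the capacity of an arbitrary subset of a metric boundary of a weighted graph equals the modulus of the paths accumulating in it. In particular, the set is polar if and only if these paths form a null set. We deduce a capacity criterion for recurrence valid on all graphs, and we characterize strong resolvability by harmonic functions on subgraphs. As an application, every transient graph of bounded degree without an infinite complete minor carries non-constant bounded harmonic functions of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways of saying that a part of the boundary of an infinite weighted graph is negligible. One may ask that the paths leading to it form a \emph{null set}, as in the theory of extremal length \cite{Duf,NY,Yam,Soa}. Or one may ask that it is \emph{polar}, i.e., of capacity zero, as in the theory of Dirichlet forms.

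Lenz, Puchert and Schmidt \cite{LPS} compared the two notions on boundaries of intrinsic metrics; see also the survey \cite{KLS}. Their main result \cite[Theorem~3.6]{LPS} says that the paths accumulating in a polar set form a null set. They proved the converse for path metrics on trees and expected it to fail in general.

We show that the converse always holds, and that it comes from an identity: capacity equals modulus, see Theorem~\ref{thm:main}. The graph need not be locally finite, the metric need not be intrinsic and the set need not be measurable. All that is used is first countability of the ambient space, and this cannot be omitted. Such identities are classical for finite networks \cite{Duf} and for the point at infinity of a locally finite network \cite{NY}. For related results on metric measure spaces we refer to \cite{EP}.

A first consequence is that all intrinsic metrics with respect to finite measures that induce the discrete topology have boundaries of the same capacity, and that this capacity vanishes exactly for recurrent graphs, see Theorem~\ref{thm:recurrence}. In \cite[Theorem~4.5]{LPS} this criterion was obtained for locally finite graphs and for totally bounded metrics, and the general case was left open.

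Next we consider resolvability, introduced by Benjamini and Schramm \cite{BS} as a sufficient condition for a transient graph to carry non-constant harmonic functions of finite energy, and its capacity version from \cite{LPS}, called strong resolvability. We prove that a graph is strongly resolvable if and only if all its transient subgraphs carry such functions, and that the two notions agree on locally finite graphs, see Theorem~\ref{thm:resolvable}. This gives a converse to the criterion of \cite{BS}. A different characterization, which concerns a single locally finite graph rather than all its subgraphs, is due to Carmesin \cite{Car}.

The main examples of resolvable graphs in \cite{BS,LPS} are planar and are treated by circle packing; for later work on the planar case see \cite{CG,Hut}. Benjamini, Curien and Georgakopoulos \cite[Section~3]{BCG} raised the problem of showing that transient graphs of bounded degree with an excluded finite minor have non-constant bounded harmonic functions. We prove that a graph of bounded geometry is strongly resolvable as soon as it excludes the \emph{infinite} complete graph as a minor, see Theorem~\ref{thm:minor}. This solves the problem, with harmonic functions of finite energy. The same construction confirms their guess that the Liouville property implies the intersection property for graphs with an excluded minor, see Theorem~\ref{thm:intersection}. We are not aware of an earlier solution to either problem.

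\section{Preliminaries}

This section fixes the setting, which is that of \cite{LPS}, and collects the standard facts we need. We write $s\wedge t=\min\{s,t\}$ and $s_+=\max\{s,0\}$.

\subsection{Graphs, energy and flows}

A \emph{graph} $G=(X,b)$ is a countable set $X$ with a symmetric function $b\colon X\times X\to[0,\infty)$ that is zero on the diagonal and satisfies $\deg(x):=\sum_y b(x,y)<\infty$ for all $x$. If $b(x,y)>0$, we write $x\sim y$ and call $(x,y)$ an \emph{edge}. The graph has \emph{bounded geometry} if $\deg$ is bounded, and it is \emph{locally finite} if each vertex lies on finitely many edges. A \emph{path} is a finite or infinite sequence $(x_1,x_2,\ldots)$ with $x_i\sim x_{i+1}$; vertices may repeat. A \emph{ray} is an infinite path without repetitions.

Throughout, \textbf{graphs are infinite and connected}, and $o\in X$ is a fixed vertex. A \emph{subgraph} of $G$ is a graph $(X',b')$ with $X'\subseteq X$ and $b'\le b$ on $X'\times X'$. It is \emph{induced} if $b'=b$ there.

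For $K\subseteq X$ and a real function $f$ defined on $K$ let
$$Q_K(f)=\frac12\sum_{x,y\in K}b(x,y)(f(x)-f(y))^2,\qquad Q=Q_X.$$
The functions with $Q(f)<\infty$ form a Hilbert space $\D(G)$ with norm $(Q(f)+f(o)^2)^{1/2}$, in which convergence implies pointwise convergence \cite[Lemma~2.3]{LPS}. It is separable, as it embeds isometrically into a weighted $\ell^2$-space over a countable set. The closure of the space $C_c(X)$ of finitely supported functions is denoted by $\D_0(G)$. The graph is \emph{recurrent} if $1\in\D_0(G)$, or equivalently if
\begin{equation}\label{eq:rec}
\inf\{Q(\varphi)\mid \varphi\in C_c(X),\ \varphi(o)=1\}=0.
\end{equation}
Otherwise it is \emph{transient}.

A function $f$ is \emph{harmonic} if $\sum_y b(x,y)(f(x)-f(y))=0$ for all $x$, with absolute convergence. For $f\in\D(G)$ this means $Q(f,\varphi)=0$ for all $\varphi\in C_c(X)$. We will use the \emph{Royden decomposition}, see \cite{Soa} or \cite[Theorem~5.5]{LPS}: on a transient graph each $f\in\D(G)$ is uniquely a sum $f_0+f_h$ with $f_0\in\D_0(G)$ and $f_h\in\D(G)$ harmonic, and $f_h$ is bounded if $f$ is.

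A \emph{unit flow of finite energy} is an antisymmetric function $\theta$ on $X\times X$ that vanishes off the edges and satisfies
$$\mathcal E(\theta):=\frac12\sum_{(x,y):\,x\sim y}\frac{\theta(x,y)^2}{b(x,y)}<\infty,\qquad \sum_{y}\theta(x,y)=1_{\{o\}}(x)\quad(x\in X).$$
We let $t_\theta(x)=\sum_y\theta(x,y)_+$. The Cauchy--Schwarz inequality shows that these sums converge absolutely and that
\begin{equation}\label{eq:through}
\sum_{x\in X}\frac{t_\theta(x)^2}{\deg(x)}\le\mathcal E(\theta).
\end{equation}
Every transient graph has such a flow \cite{Lyo}. Indeed, if \eqref{eq:rec} fails, then $(\D_0(G),Q)$ is a Hilbert space containing some $g$ with $Q(g,f)=f(o)$ for all $f\in\D_0(G)$, and one can take $\theta(x,y)=b(x,y)(g(x)-g(y))$.

\subsection{Weights and intrinsic metrics}

A \emph{weight} is a symmetric function $w\colon X\times X\to[0,\infty)$; only its values on edges matter. We put
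$$\Qt(w)=\frac12\sum_{x,y\in X}b(x,y)w(x,y)^2,\qquad \W(G)=\{w\mid \Qt(w)<\infty\}.$$
Thus $\W(G)$ is a closed convex cone in a Hilbert space with norm $\Qt^{1/2}$. A function $f$ gives the weight $\sigma_f(x,y)=|f(x)-f(y)|$, and $\Qt(\sigma_f)=Q(f)$.

The \emph{length} of a path $\gamma=(x_1,x_2,\ldots)$ is $L_w(\gamma)=\sum_i w(x_i,x_{i+1})$, and $d_w(x,y)$ is the infimum of the lengths of paths from $x$ to $y$. This is a pseudometric with $d_w\le w$ on edges. Hence $Q(f)\le\Qt(w)$ if $f$ is $1$-Lipschitz with respect to $d_w$.

We write $\M(G)$ for the set of metrics in $\W(G)$ that induce the discrete topology. In the language of \cite{LPS}, membership in $\W(G)$ means that the metric is \emph{intrinsic with respect to a finite measure}. Lipschitz functions with respect to such a metric belong to $\D(G)$. Every $\rho\colon X\to(0,\infty)$ with $\sum_x\deg(x)\rho(x)^2<\infty$ gives a metric $\tau_\rho\in\M(G)$ by
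$$\tau_\rho(x,y)=\rho(x)+\rho(y),\qquad x\ne y.$$

A set of infinite paths is \emph{null} if there is a $w\in\W(G)$ for which all its members have infinite length. By adding some $\tau_\rho$ we may take $w$ positive on edges, as is required in \cite{LPS}.

\subsection{Boundaries and capacity}

We say that $X$ \emph{embeds densely} in a Hausdorff space $Y$ if it is a dense discrete subspace of $Y$, and then we put $\partial_YX=Y\setminus X$. The main example is the completion $\overline X^\sigma$ with respect to a metric $\sigma$ inducing the discrete topology, whose boundary is written $\partial_\sigma X$. Vertices are isolated in $\overline X^\sigma$ and consecutive vertices of a path are distinct. So no infinite path converges to a vertex, and
\begin{equation}\label{eq:conv}
\text{infinite paths of finite $\sigma$-length converge to points of $\partial_\sigma X$.}
\end{equation}

A property of vertices holds \emph{near} $A\subseteq Y$ if it holds on $U\cap X$ for some open $U\supseteq A$. A \emph{finite measure} is a summable function $m\colon X\to(0,\infty)$, and $\aV{f}_m^2=\sum_x m(x)f(x)^2$. We consider the capacity of \cite{LPS} and its rooted variant,
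\begin{align*}
\cp_m(A)&=\inf\{Q(f)+\aV{f}_m^2\mid f\ge1\text{ near }A\},\\
\cp_o(A)&=\inf\{Q(f)\mid f(o)=0,\ f\ge1\text{ near }A\}.
\end{align*}

\section{Capacity in the boundary and modulus of paths}

The aim of this section is to express both capacities in terms of paths. For $\cp_o$ the appropriate quantity is the usual modulus. For $\cp_m$ one also has to attach a cost to the initial vertex.

\begin{definition}[Modulus]
Let $\Gamma$ be a set of infinite paths and let $m$ be a finite measure. A weight $w$ is \emph{admissible} for $\Gamma$ if $L_w\ge1$ on $\Gamma$. A pair $(w,h)$ of a weight and a function $h\colon X\to[0,\infty)$ is \emph{admissible} if $h(x_1)+L_w(\gamma)\ge1$ for all $\gamma=(x_1,x_2,\ldots)\in\Gamma$. Taking infima over admissible weights and pairs, respectively, we define
$$\md(\Gamma)=\inf_w\Qt(w),\qquad \md_m(\Gamma)=\inf_{(w,h)}\bigl(\Qt(w)+\aV{h}_m^2\bigr).$$
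\end{definition}

The next lemma is standard for $\md$; part (b) goes back to Ziemer \cite{Zie}.

\begin{lemma}\label{lem:modulus}
\begin{enumerate}[(a)]
\item Adding a null set to $\Gamma$ changes neither modulus. Each of the conditions $\md(\Gamma)=0$ and $\md_m(\Gamma)=0$ is equivalent to $\Gamma$ being null.
\item If $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$, then $\md(\bigcup_k\Gamma_k)=\sup_k\md(\Gamma_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): If $v\in\W(G)$ gives infinite length to the added paths, replace $w$ by $w+\eps v$ and let $\eps\to0$. This proves the first claim and shows that both moduli vanish on null sets. Since $\md_m\le\md$, it remains to show that $\md_m(\Gamma)=0$ forces $\Gamma$ to be null. Choose admissible pairs $(w_n,h_n)$ with summable norms. Then $w=\sum_n w_n\in\W(G)$ and $h=\sum_n h_n$ is finite everywhere, while $h(x_1)+L_w(\gamma)=\infty$ on $\Gamma$.

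(b): Only ``$\le$'' needs proof, and we may assume that the supremum $M$ is finite. Let $\eps>0$ and let $C_k$ be the set of weights that are admissible for $\Gamma_k$ and satisfy $\Qt\le M+\eps$. These sets are nonempty, convex, bounded and decreasing. By weak compactness their closures have a common point $v$. Choose $v_k\in C_k$ with $\Qt(|v_k-v|)^{1/2}\le\eps2^{-k}$. The weight $v+\sum_k|v_k-v|$ dominates every $v_k$, so it is admissible for the union. Its norm is at most $\sqrt{M+\eps}+\eps$.
\end{proof}

The difficulty in passing from paths to capacity is that a boundary point may be approached by vertices at bounded $d_w$-distance from $o$ although no single path of finite length approaches it. The following lemma overcomes this at arbitrarily small cost. It is a discrete relative of the ``good functions'' of Eriksson-Bique and Poggi-Corradini \cite[Section~2]{EP}.

\begin{lemma}[Compactness at small cost]\label{lem:compact}
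For $w\in\W(G)$ and $\eps>0$ there is a weight $v\ge w$ with $\Qt(v)\le\Qt(w)+\eps$ such that every $d_v$-bounded subset of $X$ is totally bounded with respect to $d_w$.
\end{lemma}

\begin{proof}
Let $\delta>0$. Choose finite sets $o\in F_1\subseteq F_2\subseteq\cdots$ exhausting $X$ such that the weights $w_k=w\cdot(1-1_{F_k\times F_k})$ satisfy $\Qt(w_k)^{1/2}\le\delta2^{-k}$. Put $v=w+\sum_kw_k$. The bound on $\Qt(v)$ holds if $\delta$ is small, and $v\ge kw$ outside $F_k\times F_k$.

Suppose $d_v(o,x)<R$ and take a path from $o$ to $x$ of $v$-length less than $R$. After its last visit to $F_k$ it uses no edge in $F_k\times F_k$. Hence $d_w(x,F_k)\le R/k$ for every $k$. As the sets $F_k$ are finite, the claim follows.
\end{proof}

For $A\subseteq\partial_YX$ let $\Gamma_A$ be the set of infinite paths with an accumulation point in $A$. For any set of paths $\Gamma$ let $\Gamma^o$ consist of those members that start at $o$.

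\begin{theorem}[Capacity equals modulus]\label{thm:main}
Let $G=(X,b)$ be a graph and let $X$ embed densely in a first countable Hausdorff space $Y$, for instance in the completion with respect to any metric inducing the discrete topology. Then, for every $A\subseteq\partial_YX$ and every finite measure $m$,
$$\cp_m(A)=\md_m(\Gamma_A)\qquad\text{and}\qquad\cp_o(A)=\md(\Gamma_A^o).$$
In particular, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cp_m(A)=0$.
\item $\cp_o(A)=0$.
\item $\Gamma_A$ is null.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f\ge1$ near $A$, then every path in $\Gamma_A$ visits $\{f\ge1\}$. So $(\sigma_f,|f|)$ is admissible for $\Gamma_A$, and if $f(o)=0$, then $\sigma_f$ is admissible for $\Gamma_A^o$. This gives ``$\ge$'' in both identities.

\emph{Claim:} Let $(w,h)$ be admissible for $\Gamma_A$, where $w\in\W(G)$ and $h=1$ outside a nonempty finite set $F$. For $0<\eps<1$ there is a function $f$ with
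$$0\le f\le h,\qquad Q(f)\le\Qt(w)+\eps,\qquad f\ge1-\eps\text{ near }A.$$

\emph{Proof of the claim.} Take $v$ from Lemma~\ref{lem:compact} and put
$$f(x)=1\wedge\min_{z\in F}\bigl(h(z)+d_v(z,x)\bigr).$$
Then $0\le f\le h$, and $Q(f)\le\Qt(v)$ because $f$ is $1$-Lipschitz with respect to $d_v$. It suffices to show that $f\ge1-\eps$ near each single point $a\in A$.

If this fails, first countability gives vertices $y_n\to a$ with $f(y_n)<1-\eps$. Since $a\notin X$, we may take them pairwise distinct. They form a $d_v$-bounded set. By the choice of $v$ we can pass to a subsequence with
$$d_w(y_n,y_{n+1})<\eps2^{-n},\qquad n\ge1.$$
As $f(y_1)<1-\eps$ and $w\le v$, there is a path $\pi$ from some $z\in F$ to $y_1$ with $h(z)+L_w(\pi)<1-\eps$. Continue $\pi$ by paths from $y_n$ to $y_{n+1}$ of $w$-length less than $\eps2^{-n}$, for $n=1,2,\ldots$. The resulting infinite path $\gamma$ accumulates at $a$ and satisfies $h(z)+L_w(\gamma)<1$. This contradicts admissibility and proves the claim.

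Now let $(w,h)$ be any admissible pair for $\Gamma_A$ with $w\in\W(G)$. Choose a nonempty finite $F$ with $m(X\setminus F)\le\eps$. The pair stays admissible if we redefine $h$ to be $1$ outside $F$. Using $f/(1-\eps)$, with $f$ from the claim, we find
$$\cp_m(A)\le(1-\eps)^{-2}\bigl(\Qt(w)+\aV{h}_m^2+2\eps\bigr).$$
Letting $\eps\to0$ gives the first identity. If $w\in\W(G)$ is admissible for $\Gamma_A^o$, we apply the claim with $h=1_{X\setminus\{o\}}$. Then $f(o)=0$, and the second identity follows in the same way.

Every path in $\Gamma_A$ is a tail of a path in $\Gamma_A^o$, so one of these sets is null if and only if the other is. The equivalences now follow from Lemma~\ref{lem:modulus}(a).
\end{proof}

We call $A$ \emph{polar} if it satisfies these equivalent conditions. For intrinsic metrics much fewer paths are needed to test polarity.

\begin{corollary}[Rays suffice]\label{cor:rays}
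Let $\sigma\in\M(G)$ and $A\subseteq\partial_\sigma X$. Then Theorem~\ref{thm:main} remains true with $\Gamma_A$ replaced by the set $R_A$ of rays converging to a point of $A$.
\end{corollary}

\begin{proof}
We have $R_A\subseteq\Gamma_A$, and the paths of infinite $\sigma$-length form a null set. A path $\gamma\in\Gamma_A$ of finite $\sigma$-length converges to a point of $A$ and so visits each vertex finitely often. Erasing its loops gives a ray in $R_A$ with the same initial vertex, which is no longer than $\gamma$ for any weight. By Lemma~\ref{lem:modulus}(a), $\md_m(R_A)=\md_m(\Gamma_A)$ and $\md(R_A^o)=\md(\Gamma_A^o)$.
\end{proof}

\begin{remark}[Sharpness]
Consider the tree with vertices $x_n,y_n$, $n\ge1$, and edges given by $b(x_n,x_{n+1})=2^n$ and $b(x_n,y_n)=1$. Let $o=x_1$. Then $|f(z)-f(o)|^2\le2Q(f)$ for all $f$ and $z$. Hence both capacities are positive at every point of every boundary.
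\begin{enumerate}[(a)]
\item The theorem fails without first countability. The sets $S\subseteq X$ with $\sum_{y_n\in S}1/n<\infty$ form a proper ideal containing the finite sets. Let $a$ be an ultrafilter containing none of them, viewed as a boundary point of the Stone--\v Cech compactification. The vertex set of a path accumulating at $a$ belongs to $a$. So the path has infinite length for the weight that is $1/n$ on the edge $(x_n,y_n)$ and zero on the edges $(x_n,x_{n+1})$. Thus $\Gamma_{\{a\}}$ is null.
\item The corollary fails for general metrics. In the metrizable two-point compactification in which $(x_n)$ and $(y_n)$ have different limits, no ray accumulates at the limit of $(y_n)$.
\end{enumerate}
\end{remark}

\section{Recurrence and the capacity of the boundary}

Here we apply Theorem~\ref{thm:main} to the whole boundary. Afterwards we recall how a transient graph gives rise to a random path that avoids null sets.

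\begin{theorem}[Capacity criterion for all graphs]\label{thm:recurrence}
Let $G=(X,b)$ be a graph, let $\sigma\in\M(G)$ and let $m$ be a finite measure. Then
\begin{align*}
\cp_m(\partial_\sigma X)&=\inf\{Q(\varphi)+\aV{1-\varphi}_m^2\mid\varphi\in C_c(X)\},\\
\cp_o(\partial_\sigma X)&=\inf\{Q(\varphi)\mid\varphi\in C_c(X),\ \varphi(o)=1\}.
\end{align*}
In particular, $G$ is recurrent if and only if $\cp_m(\partial_\sigma X)=0$.
\end{theorem}

\begin{proof}
The substitution $\varphi=1-(f\wedge1)$ shows that the right hand sides are the two capacities of the point $\infty$ in the one-point compactification of $X$, which is first countable. By \eqref{eq:conv}, both $\Gamma_{\partial_\sigma X}$ and $\Gamma_{\{\infty\}}$ contain all infinite paths of finite $\sigma$-length. So they differ by a null set, and the identities follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:modulus}(a). For the last assertion use \eqref{eq:rec} and the fact that the two capacities vanish simultaneously.
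\end{proof}

The next construction is well known, see \cite[Chapter~3]{LP}. We include the proof since our graphs need not be locally finite.

\begin{lemma}[Random path of a flow]\label{lem:random}
Let $\theta$ be a unit flow of finite energy on $G$. There is a random infinite path $\gamma=(Z_1,Z_2,\ldots)$ starting at $o$ with the following properties.
\begin{enumerate}[(a)]
\item The expected number of visits to $x$ is at most $t_\theta(x)$.
\item $\mathbb E\,L_w(\gamma)\le(\mathcal E(\theta)\Qt(w))^{1/2}$ for all $w\in\W(G)$. In particular, $\gamma$ almost surely lies outside any given null set.
\item For $f\in\D(G)$ the sequence $f(Z_n)$ converges almost surely. The limit is $0$ if $f\in\D_0(G)$. In particular, $G$ is transient.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t_\theta$. The flow condition reads
$$t(y)=1_{\{o\}}(y)+\sum_x\theta(x,y)_+.$$
Hence $p(x,y)=\theta(x,y)_+/t(x)$ is a transition matrix on the set $\{t>0\}$, which contains $o$. Let $\gamma$ be the corresponding Markov chain started at $o$. The expected numbers $N_n(y)$ of visits up to time $n$ satisfy $N_0=0$ and $N_{n+1}(y)=1_{\{o\}}(y)+\sum_xN_n(x)p(x,y)$. By induction $N_n\le t$, which proves (a).

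It follows that the expected number of steps from $x$ to $y$ is at most $\theta(x,y)_+$. So $\mathbb E\,L_w(\gamma)\le\frac12\sum_{x,y}|\theta(x,y)|w(x,y)$, and the Cauchy--Schwarz inequality gives (b).

By (b) with $w=\sigma_f$, the limit $f_*$ in (c) exists and satisfies $\mathbb E|f_*|\le|f(o)|+(\mathcal E(\theta)Q(f))^{1/2}$. Thus $f\mapsto f_*$ is a bounded linear map from $\D(G)$ to $L^1$. It vanishes on $C_c(X)$ by (a), hence on $\D_0(G)$. In particular $1\notin\D_0(G)$.
\end{proof}

\section{Resolvability and harmonic functions on subgraphs}

We now determine which graphs are strongly resolvable. The following notions are taken from \cite[Definitions~5.1 and~5.2]{LPS}; the first originates in \cite{BS}.

\begin{definition}[Resolvability]
A weight $w\in\W(G)$ that is positive on edges is a \emph{resolving weight} if for every $a\in\partial_{d_w}X$ the paths converging to $a$ form a null set. Here $\partial_{d_w}X$ is the completion of $(X,d_w)$ with the image of $X$ removed. A metric $\sigma\in\M(G)$ is a \emph{resolving metric} if every point of $\partial_\sigma X$ is polar. The graph is \emph{resolvable} if it has a resolving weight and \emph{strongly resolvable} if it has a resolving metric.
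\end{definition}

We call $\sigma\in\M(G)$ \emph{universal} if the Lipschitz functions with respect to $\sigma$ are dense in $\D(G)$. It will turn out that any one such metric decides strong resolvability.

\begin{lemma}[Universal metrics]\label{lem:universal}
Every graph has a universal metric. If $\sigma$ is universal and $a\in\partial_\sigma X$, then the functions in $\D(G)$ that are constant near $a$ are dense in $\D(G)$.
\end{lemma}

\begin{proof}
Take $\tau\in\M(G)$ and a dense sequence $(f_k)$ in $\D(G)$, and put
$$\sigma=\tau+\sum_{k\ge1}\frac{2^{-k}}{1+Q(f_k)^{1/2}}\,\sigma_{f_k}.$$
Then $\Qt(\sigma)<\infty$. So $\sigma$ is finite on edges, and hence everywhere by the triangle inequality. Since $\sigma\ge\tau$ we have $\sigma\in\M(G)$, and every $f_k$ is Lipschitz.

For the second claim it suffices to approximate a Lipschitz function $f$. It has a limit $c$ at $a$. Let $g_\eps=\max\{-\eps,(f-c)\wedge\eps\}$. Then $f-g_\eps=c$ near $a$. Since $|g_\eps|\le\eps$ and $\sigma_{g_\eps}\le\sigma_f$, dominated convergence gives $g_\eps\to0$ in $\D(G)$ as $\eps\to0$.
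\end{proof}

The main step is to cut out of $G$ a subgraph that reaches the boundary in one prescribed point only, while keeping enough of the connections near that point. The last step of the proof is the familiar comparison of free and wired effective conductances, cf.\ \cite[Chapter~9]{LP}.

\begin{proposition}\label{prop:subgraph}
Let $\sigma$ be a universal metric and suppose that some $a\in\partial_\sigma X$ is not polar. Then $G$ has a transient induced subgraph on which all harmonic functions of finite energy are constant.
\end{proposition}

\begin{proof}
Let $U_n=\{x\in X\mid\sigma(x,a)<1/n\}$ for $n\ge1$. For $K\subseteq X$ let $R(K)$ be the set of rays in $K$ that start at $o$ and converge to $a$. By Corollary~\ref{cor:rays} there is a $\kappa$ with $0<\kappa<\md(R(X))$. For distinct $x,y\in K$ put
$$C_K(x,y)=\inf\{Q_K(u)\mid u\colon K\to\R,\ u(y)-u(x)=1\}\le\deg(y).$$
Shifting and truncating shows that we may restrict to $0\le u\le1$. The quantity $C_K(x,y)$ increases with $K$. Moreover, $C_F(x,y)\to C_K(x,y)$ along any sequence of finite sets $F$ increasing to $K$: take minimizers with values in $[0,1]$, pass to a pointwise convergent subsequence and apply Fatou's lemma.

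\emph{Step 1: Construction.} Put $F_0=\{o\}$ and $K_0=X$. We choose finite sets $F_{n+1}$ with $F_n\subseteq F_{n+1}\subseteq K_n$, and put $K_{n+1}=F_{n+1}\cup U_{n+1}$, in such a way that
\begin{align}
&\md(R(K_{n+1}))>\kappa,\label{eq:keep}\\
&C_{K_n}(x,y)\le C_{F_{n+1}}(x,y)+2^{-n}\quad\text{for distinct }x,y\in F_n.\label{eq:cond}
\end{align}
To see that this is possible, let finite sets $F\supseteq F_n$ increase to $K_n$. We have $U_{n+1}\subseteq K_n$, and a ray converging to $a$ has only finitely many vertices outside $U_{n+1}$. Therefore $R(F\cup U_{n+1})$ increases to $R(K_n)$. By Lemma~\ref{lem:modulus}(b) and the preceding paragraph, every sufficiently large $F$ will do.

The sets $K_n$ decrease and $\bigcap_nU_n=\emptyset$, so
$$S:=\bigcup_nF_n=\bigcap_nK_n.$$
For every $n\ge1$ the set $S\setminus U_n\subseteq F_n$ is finite. Let $H$ be the set of vertices that can be joined to $o$ by a path in $S$. We show that $H$ induces the desired subgraph.

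\emph{Step 2: Transience.} Let $\varphi\in C_c(H)$ with $\varphi(o)=1$, and extend it by zero to $X$. The weight $\sigma_\varphi1_{K_n\times K_n}$ is admissible for $R(K_n)$, so $Q_{K_n}(\varphi)>\kappa$ by \eqref{eq:keep}. Since $Q(\varphi)<\infty$, dominated convergence gives $Q_H(\varphi)=Q_S(\varphi)\ge\kappa$. This rules out $\varphi=1_H$, so $H$ is infinite, and by \eqref{eq:rec} the induced subgraph is transient.

\emph{Step 3: Comparison of conductances.} For distinct $x,y\in H$ let
$$C^*(x,y)=\inf\{Q_H(\varphi)\mid\varphi\in C_c(H),\ \varphi(y)-\varphi(x)=1\}.$$
We claim that $C^*(x,y)\le C_H(x,y)$.

Let $n\ge1$ and let $u\colon K_n\to[0,1]$ satisfy $Q_{K_n}(u)<\infty$ and $u(y)-u(x)=1$. The Lipschitz function $\chi=(2-2n\sigma(\cdot,a))_+\wedge1$ equals $1$ on $U_{2n}$ and vanishes outside $U_n\subseteq K_n$. Let $g=\chi u$ on $K_n$ and $g=0$ elsewhere. Then $\sigma_g\le\sigma_\chi+\sigma_u$ on $K_n\times K_n$ and $\sigma_g\le\sigma_\chi$ on all other pairs. So $g\in\D(G)$, and by Lemma~\ref{lem:universal} there are $g_j\to g$ in $\D(G)$, each constant near $a$.

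The function $u_j=u-g+g_j$ on $H$ is constant on $H\cap U_k$ for some $k$, hence outside a finite set. Furthermore, $Q_H(u_j-u)\to0$ and $u_j(y)-u_j(x)\to1$. Subtracting the constant and normalizing, we obtain $C^*(x,y)\le Q_H(u)\le Q_{K_n}(u)$. For large $n$ we have $x,y\in F_n$, and \eqref{eq:cond} yields
$$C^*(x,y)\le C_{K_n}(x,y)\le C_S(x,y)+2^{-n}=C_H(x,y)+2^{-n}.$$
This proves the claim.

\emph{Step 4: Harmonic functions.} Suppose that $h$ is a non-constant harmonic function of finite energy on the subgraph. After scaling, $h(y)-h(x)=1$ for some $x,y\in H$. Let $\varphi$ be as in the definition of $C^*=C^*(x,y)$ and let $0<s<1$. Since $Q_H(h,\varphi)=0$, Step~3 gives
$$C^*\le Q_H((1-s)\varphi+sh)=(1-s)^2Q_H(\varphi)+s^2Q_H(h).$$
Taking the infimum over $\varphi$ we get $(2-s)C^*\le sQ_H(h)$, and $s\to0$ gives $C^*=0$. But $C^*>0$, because $x$ and $y$ are joined by a finite path in $H$.
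\end{proof}

\begin{theorem}[Characterization of strong resolvability]\label{thm:resolvable}
For a graph $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is strongly resolvable.
\item $G$ has a resolving weight $w$ such that $d_w$ is a metric inducing the discrete topology.
\item On every transient subgraph the bounded harmonic functions of finite energy form an infinite dimensional space.
\item Every transient induced subgraph carries a non-constant harmonic function of finite energy.
\item Every universal metric is resolving.
\end{enumerate}
In particular, a locally finite graph is resolvable if and only if it is strongly resolvable.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): This is the argument of \cite[Proposition~5.3]{LPS}. Let $\sigma$ be a resolving metric. Since $d_\sigma\ge\sigma$, the metric $d_\sigma$ induces the discrete topology, and all paths converging to a given point of $\partial_{d_\sigma}X$ have a common limit with respect to $\sigma$. This limit is not a vertex, so it is polar. By Theorem~\ref{thm:main} these paths form a null set.

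(ii) $\Rightarrow$ (i): We have $d_w\in\M(G)$. By Corollary~\ref{cor:rays} every point of $\partial_{d_w}X$ is polar.

(i) $\Rightarrow$ (iii): Let $\sigma$ be a resolving metric, let $G'$ be a transient subgraph, with any root, and let $\gamma=(Z_k)$ be a random path in $G'$ as in Lemma~\ref{lem:random}. Weights in $\W(G)$ restrict to weights in $\W(G')$, so $\gamma$ almost surely avoids any given null set of $G$. By \eqref{eq:conv} it converges to a random point $\xi\in\partial_\sigma X$, and by Theorem~\ref{thm:main} the law of $\xi$ has no atoms.

Given $n$, we can therefore find $n$ disjoint open balls in the separable space $\overline X^\sigma$, each containing $\xi$ with positive probability. Let $f_i$ be a bounded Lipschitz function that is positive on the $i$-th ball and zero elsewhere. Let $h_i$ be the harmonic part, in the Royden decomposition on $G'$, of the restriction of $f_i$. Then $h_i$ is bounded and $h_i(Z_k)\to f_i(\xi)$ almost surely by Lemma~\ref{lem:random}(c). Hence $h_1,\ldots,h_n$ are linearly independent.

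The implication (iii) $\Rightarrow$ (iv) is trivial, (iv) $\Rightarrow$ (v) is Proposition~\ref{prop:subgraph}, and (v) $\Rightarrow$ (i) follows from Lemma~\ref{lem:universal}.

If $G$ is locally finite and $w$ is positive on edges, then $d_w(x,y)\ge\min_{z\sim x}w(x,z)>0$ for $y\ne x$. So (ii) just says that $G$ is resolvable.
\end{proof}

\begin{remark}
Without local finiteness the condition on the topology in (ii) is needed. Join a new vertex $o$ to all vertices of the lattice $\Z^3$ by edges with summable $b(o,\cdot)$. Take a positive $\rho\in\ell^2(\Z^3)$, and put $w=\tau_\rho$ on lattice edges and $w(o,x)=\rho(x)$. Then $w\in\W(G)$, and every sequence of distinct vertices converges to $o$ with respect to $d_w$. So $\partial_{d_w}X=\emptyset$ and the graph is resolvable. It is not strongly resolvable, because $\Z^3$ is a transient subgraph on which bounded harmonic functions are constant.
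\end{remark}

\section{Graphs with an excluded minor}

In this final section we show that, for graphs of bounded geometry, a failure of strong resolvability forces an infinite complete minor. No embedding and no structure theory for minors is needed.

\begin{definition}[Infinite complete minor]
The graph $G$ has a \emph{$K_\infty$ minor} if there are pairwise disjoint connected sets $B_1,B_2,\ldots\subseteq X$ such that any two of them are joined by an edge.
\end{definition}

A graph with a $K_\infty$ minor has every finite or countable simple graph as a minor. So planar graphs, and more generally graphs excluding any one such minor, have no $K_\infty$ minor.

\begin{lemma}[From paths to minors]\label{lem:minor}
Let $\gamma_1,\gamma_2,\ldots$ be infinite paths in $G$ with the following properties.
\begin{enumerate}[(a)]
\item Each of them visits each vertex finitely often, and any two have only finitely many vertices in common.
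\item For all $i<j$ and all finite $F\subseteq X$ there is a finite path from a vertex of $\gamma_i$ to a vertex of $\gamma_j$ that avoids $F$ and all $\gamma_k$ with $k<j$, $k\ne i$.
\end{enumerate}
Then $G$ has a $K_\infty$ minor.
\end{lemma}

\begin{proof}
For $j=1,2,\ldots$ we choose a tail $T_j$ of $\gamma_j$ and finite connecting paths $P_{ij}$, $i<j$, and we identify paths with their vertex sets. By (a) we can take $T_j$ disjoint from $\gamma_1,\ldots,\gamma_{j-1}$ and from the finitely many connecting paths chosen so far. Then, successively for $i=1,\ldots,j-1$, we apply (b), with $F$ the union of $\gamma_i\setminus T_i$, $\gamma_j\setminus T_j$ and all connecting paths chosen so far. This gives a path $P_{ij}$ from $T_i$ to $T_j$. We shorten it so that its inner vertices lie outside $T_i\cup T_j$.

By construction the tails are pairwise disjoint, the connecting paths are pairwise disjoint, and no inner vertex of a connecting path lies on a tail. Let $B_j$ consist of $T_j$ and the inner vertices of all $P_{ij}$ with $i<j$. These sets are connected and pairwise disjoint, and the first edge of $P_{ij}$ joins $B_i$ to $B_j$.
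\end{proof}

We apply this to independent random paths. In finite graphs, independent random paths with small $\ell^2$-congestion were used to produce minors by Biswal, Lee and Rao \cite{BLR}.

\begin{proposition}\label{prop:minor}
Suppose that $G$ has a unit flow $\theta$ of finite energy with
\begin{equation}\label{eq:vertex}
\sum_{x\in X}\deg(x)\,t_\theta(x)^2<\infty.
\end{equation}
If all harmonic functions of finite energy on $G$ are constant, then $G$ has a $K_\infty$ minor.
\end{proposition}

\begin{proof}
Let $\gamma_1,\gamma_2,\ldots$ be independent copies of the random path of Lemma~\ref{lem:random}. We show that they almost surely satisfy the assumptions of Lemma~\ref{lem:minor}. By Lemma~\ref{lem:random}(a) each visits each vertex finitely often, and the expected number of common vertices of two of them is at most $\sum_xt_\theta(x)^2$. This is finite by \eqref{eq:through}, \eqref{eq:vertex} and the Cauchy--Schwarz inequality. So (a) holds.

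For (b) choose $\rho>t_\theta$ with $\sum_x\deg(x)\rho(x)^2<\infty$ and put $w=\tau_\rho\in\W(G)$. Fix $i<j$ and write $\gamma_i=(Z_n)$ and $\gamma_j=(Z_n')$. Almost surely both paths have finite $w$-length and hence are Cauchy sequences for $d_w$.

The graph is transient by Lemma~\ref{lem:random}(c). By the Royden decomposition and our assumption, every $f\in\D(G)$ differs from an element of $\D_0(G)$ by a constant. So $f$ almost surely has the same limit along both paths. We apply this to the countably many functions $d_w(z,\cdot)$, $z\in X$. Almost surely, then, $\lim_ld_w(Z_n,Z_l')=\lim_ld_w(Z_n,Z_l)$ for all $n$, and therefore
$$d_w(Z_n,Z_n')\le\lim_{l\to\infty}d_w(Z_n,Z_l)+\lim_{l\to\infty}d_w(Z_l',Z_n')\xrightarrow[n\to\infty]{}0.$$

In a fixed enumeration of all finite paths, let $P_n$ be the first one from $Z_n$ to $Z_n'$ with $L_w(P_n)\le d_w(Z_n,Z_n')+1/n$. It depends only on $\gamma_i$ and $\gamma_j$. By (a) we have $Z_n\ne Z_n'$ for large $n$. Then each vertex of $P_n$ lies on an edge of $P_n$, so
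$$\rho(P_n):=\sum_{x\in P_n}\rho(x)\le L_w(P_n)\to0.$$
As $\rho>0$, every finite set is avoided by all but finitely many $P_n$.

Now condition on $\gamma_i$ and $\gamma_j$. By independence and Lemma~\ref{lem:random}(a), the probability that $P_n$ meets some $\gamma_k$ with $k<j$, $k\ne i$, is at most $j\rho(P_n)$, which tends to $0$. By Fatou's lemma, almost surely infinitely many $P_n$ avoid all these $\gamma_k$. This proves (b).
\end{proof}

\begin{theorem}[Excluded minors]\label{thm:minor}
Every graph of bounded geometry without a $K_\infty$ minor is strongly resolvable. If such a graph is transient, then its bounded harmonic functions of finite energy form an infinite dimensional space.
\end{theorem}

\begin{proof}
A transient induced subgraph again has bounded geometry and no $K_\infty$ minor. It carries a unit flow of finite energy, and since its degree is bounded, \eqref{eq:through} implies \eqref{eq:vertex}. By Proposition~\ref{prop:minor} it has a non-constant harmonic function of finite energy. Both assertions now follow from Theorem~\ref{thm:resolvable}.
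\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item For locally finite planar graphs, strong resolvability is \cite[Corollary~6.3]{LPS}, and the existence of harmonic functions goes back to \cite{BS}. Theorem~\ref{thm:minor} covers every minor-closed class of countable graphs other than the class of all of them, for which $\Z^3$ is a counterexample. Bounded geometry cannot be dropped either: the half-line with $b(n,n+1)=2^n$ is transient and has only constant harmonic functions.
\item If $b$ takes values in $\{0,1\}$, then $t_\theta(x)^2\le\deg(x)\sum_y\theta(x,y)^2$. So \eqref{eq:vertex} follows from
$$\sum_{x\sim y}\bigl(\deg(x)^2+\deg(y)^2\bigr)\theta(x,y)^2<\infty.$$
Carmesin and Georgakopoulos \cite[Corollary~1.3]{CG} showed that planar graphs with such a flow carry non-constant harmonic functions of finite energy. Proposition~\ref{prop:minor} extends this to graphs without a $K_\infty$ minor. We do not obtain an analogue of their theorem on non-amenable planar graphs of unbounded degree.
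\end{enumerate}
\end{remark}

Lemma~\ref{lem:minor} also has a consequence that needs no bound on the degree. Consider the random walk with transition probabilities $b(x,y)/\deg(x)$. A graph is \emph{Liouville} if its bounded harmonic functions are constant. The next theorem was proved for planar graphs in \cite{BCG}. The zero-one law and the idea of trapping the walk in a component are taken from there.

\begin{theorem}[Intersection property]\label{thm:intersection}
On a Liouville graph without a $K_\infty$ minor, the trajectories of two independent random walks with arbitrary starting points almost surely intersect.
\end{theorem}

\begin{proof}
If the walk is recurrent, it visits every vertex. So we may assume that it almost surely visits each vertex finitely often.

The probability of a shift-invariant event is a bounded harmonic function of the starting point. Hence it is constant, and by L\'evy's zero-one law it is $0$ or $1$. Likewise, the probability $q(x,y)$ that independent walks from $x$ and $y$ have infinitely many vertices in common is harmonic in each variable. So it is constant, and L\'evy's law for the pair of walks gives $q=0$ or $q=1$.

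Suppose $q=0$ and let $\gamma_1,\gamma_2,\ldots$ be independent walks from $o$. They almost surely satisfy (a) of Lemma~\ref{lem:minor}. Fix $i<j$ and a finite set $F$. Condition on the walks $\gamma_k$ with $k<j$, $k\ne i$, and let $S$ be the union of their trajectories and $F$. Almost surely $\gamma_i$ and $\gamma_j$ visit $S$ finitely often, so each eventually stays in one of the countably many components of $X\setminus S$. Eventually staying in a given component is a shift-invariant event. Thus one component almost surely traps both walks, and it contains the path required in (b). As there are only countably many choices of $i$, $j$ and $F$, Lemma~\ref{lem:minor} yields a $K_\infty$ minor. This contradiction shows $q=1$.
\end{proof}

\end{document}
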